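\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dV}{\,|\mathrm{d}V_M|}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
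\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Complete asymptotic expansions for the volume of\\ random real algebraic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_d$ be the real zero set of a Gaussian real holomorphic section of $\E\otimes\cL^d$ over a real projective manifold of dimension $n$, where $\cL$ is positive and $\E$ has rank $r\leq n$. We prove that the variance of the volume of $Z_d$, and in fact every cumulant of its smooth linear statistics, has a complete asymptotic expansion in powers of $1/d$. We express the second coefficient in terms of curvature. We then expand the distribution itself to all orders: the volume has an Edgeworth expansion if $r<n$, and the number of real zeros satisfies a local limit theorem if $r=n$. In every codimension, the central limit theorem holds at rate $d^{-n/4}$.
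\end{abstract}

\section{Introduction}

\paragraph*{Framework.}
Consider a complex projective manifold $\X$ of dimension $n\geq1$, a holomorphic Hermitian bundle $\E\to\X$ of rank $r\in\{1,\dots,n\}$ and a holomorphic Hermitian line bundle $\cL\to\X$, with Chern curvatures $R^\E$ and $R^\cL$. We suppose that $\omega=\frac i2R^\cL$ is a K\"ahler form and we call $g$ its Riemannian metric. All these data carry compatible real structures, and the real locus $M$ of $\X$ is non-empty. These hypotheses are in force throughout the paper.

Integration over $\X$ makes the space $H_d=\R H^0(\X,\E\otimes\cL^d)$ of real holomorphic sections Euclidean. Let $s_d$ be a standard Gaussian vector in $H_d$. For large $d$, the set $Z_d=s_d^{-1}(0)\cap M$ is almost surely a submanifold of codimension $r$. We write $\mu_d$ for its Riemannian measure, which is the counting measure if $r=n$. The joint cumulant of the linear statistics $\langle\mu_d,\phi_1\rangle,\dots,\langle\mu_d,\phi_p\rangle$ is denoted by $\kappa_p(\mu_d)(\phi_1,\dots,\phi_p)$. In particular $\kappa_2$ is the covariance.

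Let $\varpi_\phi$ be the continuity modulus of $\phi\in\cC^0(M)$. Letendre \cite[Thm.~1.6]{Let} proved that, if $r<n$,
\begin{equation}\label{eq old}
d^{\frac n2-r}\kappa_2(\mu_d)(\phi_1,\phi_2)=\gamma_2\int_M\phi_1\phi_2\dV+\Norm{\phi_1}_\infty\Norm{\phi_2}_\infty O(d^{-\alpha})+\Norm{\phi_1}_\infty\varpi_{\phi_2}(C_\beta d^{-\beta})O(1)
\end{equation}
for all $\alpha<\frac{n-r}{2(2r+1)(2n+1)}$ and $\beta<\frac12$, where $\gamma_2$ depends only on $(n,r)$. Letendre and Puchol \cite[Thm.~1.6 and~1.8]{LP} extended \eqref{eq old} to all $r\leq n$ and all $\alpha<1$, and proved that $\gamma_2>0$.

\paragraph*{Statement of the results.}
Let $S_M$ and $S_\X$ be the scalar curvatures of $(M,g)$ and $(\X,g)$. We set
\[
\tau_\E=\frac{\Tr(R^\E)\wedge\omega^{n-1}}{r\,R^\cL\wedge\omega^{n-1}}\qquad\text{and}\qquad\beta_p=\frac{n-p(n-r)}2 .
\]
Note that $\beta_2=r-\frac n2$.

\begin{thm}[Expansion of the cumulants]\label{thm cumulants}
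Let $p\geq1$. There exist $p$-linear forms $(A_{p,j})_{j\geq0}$ such that, for all $k\geq0$ and $\phi_1,\dots,\phi_p\in\cC^{2k+2}(M)$, as $d\to+\infty$,
\begin{equation}\label{eq main}
\kappa_p(\mu_d)(\phi_1,\dots,\phi_p)=d^{\beta_p}\Bigg(\sum_{j=0}^k\frac{A_{p,j}(\phi_1,\dots,\phi_p)}{d^j}+O(d^{-k-1})\prod_{i=1}^p\Norm{\phi_i}_{\cC^{2k+2}}\Bigg),
\end{equation}
uniformly in the $\phi_i$. The form $A_{p,j}$ is the integral over $M$ of a $p$-linear differential operator with smooth coefficients, of total order at most $2j$. Moreover, there are constants $\gamma_p,a_p,b_p,e_p$, depending only on $(n,r,p)$, such that
\begin{align}
A_{p,0}&=\gamma_p\int_M\prod_i\phi_i\dV,\notag\\
A_{p,1}&=\int_M\Big(\big(a_pS_M+b_pS_\X+\beta_p\gamma_p\tau_\E\big)\prod_i\phi_i-e_p\sum_{i<j}\langle\nabla\phi_i,\nabla\phi_j\rangle\prod_{l\neq i,j}\phi_l\Big)\dV.\label{eq A1}
\end{align}
\end{thm}

For test-functions that are only continuous, our proof reaches both endpoints $\alpha=1$ and $\beta=\frac12$ in \eqref{eq old}, and the last error term becomes quadratic in the continuity moduli.

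\begin{cor}[Variance]\label{cor variance}
Uniformly in $\phi_1,\phi_2\in\cC^0(M)$, we have
\[
d^{\frac n2-r}\kappa_2(\mu_d)(\phi_1,\phi_2)=\gamma_2\int_M\phi_1\phi_2\dV+\Norm{\phi_1}_\infty\Norm{\phi_2}_\infty O(d^{-1})+\varpi_{\phi_1}(d^{-\frac12})\varpi_{\phi_2}(d^{-\frac12})O(1).
\]
For each $(n,r)$ with $2r\neq n$, there are examples in which $O(d^{-1})$ cannot be replaced by $o(d^{-1})$, even for $\phi_1=\phi_2=\mathbf1$.
\end{cor}

Our second theorem describes the distribution with the same precision. Fix a non-zero $\phi\in\cC^\infty(M)$. Let $W_d$ be the variable $\langle\mu_d,\phi\rangle$, centered and divided by its standard deviation. By Theorem~\ref{thm cumulants} and the positivity of $\gamma_2$, for $p\geq3$ the cumulant $\kappa_p(W_d)$ equals $d^{-(p-2)n/4}$ times an asymptotic series in $1/d$. Let $\mathrm{He}_l$ be the probabilists' Hermite polynomials. The Edgeworth density of order $k$ is
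\[
q_{k,d}(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Bigg(1+\sum_{m=1}^k\frac1{m!}\sum_{\substack{p_1,\dots,p_m\geq3\\ \sum_l(p_l-2)\leq k}}\mathrm{He}_{p_1+\dots+p_m}(x)\prod_{l=1}^m\frac{\kappa_{p_l}(W_d)}{p_l!}\Bigg).
\]
If $r=n$, the parity of $\#Z_d$ is deterministic. It is the top Stiefel--Whitney number $w_d\in\mathbb Z/2$ of the real bundle $\R(\E\otimes\cL^d)\to M$.

\begin{thm}[Expansion of the distribution]\label{thm law}
Let $k\geq0$.
\begin{enumerate}
\item If $r<n$ then, uniformly in $x\in\R$,
\[
\bP(W_d\leq x)=\int_{-\infty}^xq_{k,d}(y)\dd y+O\big(d^{-(k+1)\frac n4}\big).
\]
\item If $r=n$, let $\phi=\mathbf 1$ and $\sigma_d^2=\Var(\#Z_d)$. Then, uniformly in the integers $l\equiv w_d\bmod 2$,
\[
\bP(\#Z_d=l)=\frac2{\sigma_d}\,q_{k,d}\Big(\frac{l-\bE[\#Z_d]}{\sigma_d}\Big)+O\big(d^{-(k+2)\frac n4}\big).
\]
\end{enumerate}
\end{thm}

\begin{cor}[Berry--Esseen bound]\label{cor BE}
For all $r\leq n$ and every non-zero $\phi\in\cC^\infty(M)$, the Kolmogorov distance from $W_d$ to a standard Gaussian variable is $O(d^{-n/4})$. If $r=n$ and $\phi=\mathbf1$, it is exactly of this order.
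\end{cor}

\begin{rems}\
\begin{itemize}
\item The constant $\gamma_p$ is the $p$-th cumulant per unit volume of the zero set of the Bargmann--Fock field, and $e_p$ is given by \eqref{eq ep}. We do not evaluate $a_p$ and $b_p$. When $2r=n$, we leave open whether the constants $a_2,b_2,e_2$ can all vanish.
\item Proposition~\ref{prop master} gives an expansion for arbitrary bounded Borel test-functions.
\item Our constants are not uniform in $p$ and $k$, so we obtain no large deviation principle.
\end{itemize}
\end{rems}

\paragraph*{The Kostlan--Shub--Smale polynomials.}
Take $\X=\mathbb{CP}^n$, $\cL=\mathcal O(1)$ with the Fubini--Study metric, and $\E$ trivial. Then $Z_d\subset\mathbb{RP}^n$ is cut out by $r$ independent Kostlan--Shub--Smale polynomials of degree $d$. We have $S_M=n(n-1)$, $S_\X=4n(n+1)$ and $\tau_\E=0$. If $r=n$ then $\bE[\#Z_d]=d^{n/2}$ by \cite{SS}. The case $k=0$ of Theorem~\ref{thm law} says that the system has exactly $l\equiv d\bmod2$ real solutions with probability
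\[
\frac{2}{\sigma_d\sqrt{2\pi}}\exp\Big(-\frac{(l-d^{n/2})^2}{2\sigma_d^2}\Big)+O(d^{-\frac n2}),\qquad\text{where }\ \sigma_d^2=\gamma_2\Vol(\mathbb{RP}^n)\,d^{\frac n2}\big(1+O(d^{-1})\big).
\]

\paragraph*{Related works.}
For one Kostlan--Shub--Smale polynomial in one variable, Nguyen \cite{Ngu} deduced a complete expansion of the variance from an exact formula. He also estimated the higher cumulants up to $O(1)$, and proposed extending these results to square systems. In the complex setting, Shiffman \cite{Shi} expanded the variance of smooth statistics of random divisors.

Higher moments in dimension one were studied by Ancona \cite{Anc}, Ancona--Letendre \cite{AL1} and Gass \cite{Gas}. In any dimension, Ancona, Gass, Letendre and Stecconi \cite{AGLS} found the leading term of every cumulant for Gaussian fields with a stationary scaling limit, including Kostlan polynomials, and deduced a central limit theorem. Thus the term $A_{p,0}$ is essentially theirs. What is new in Theorem~\ref{thm cumulants} is the rate of convergence and all the following terms.

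Central limit theorems for Kostlan--Shub--Smale systems were first proved by chaos expansions \cite{Dal,AADL1,AADL2}. Rates are known in neighboring models. Wang, Lu and Liu \cite{WLL} treat real zeros of Weyl polynomials, with a logarithmic loss, and Cheng, Liu, Shao and Xu \cite{CLSX} treat functionals of the unbounded excursion component of a Gaussian field. We know of no earlier Edgeworth expansion or local limit theorem for $Z_d$, even when $n=1$.

\paragraph*{About the proof.}
Kac--Rice densities are singular on the diagonals, and we never estimate these singularities. We replace $s_d$, on each cluster of points, by a Kergin interpolant, whose variance does not degenerate, and we dominate the densities using B\'ezout's theorem. This device is due to Gass--Stecconi \cite{GS}, see also Ancona--Letendre \cite{AL2}. It was combined with clustering in \cite{AGLS}, following \cite{NS1,Gas}. We use it to show that the densities are smooth functions of the variance, with one integrable bound for all derivatives. The expansion of the Bergman kernel can then be inserted term by term.

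Theorem~\ref{thm law} also requires a bound on the characteristic function at high frequencies. We approximate the linear statistic by a sum with short-range dependence, as in \cite{WLL}, using a stability estimate in the spirit of \cite{NS2}. Then we use conditioning, as G\"otze and Hipp do \cite{GH1,GH2}. The main step is to prove a conditional Cram\'er condition which is uniform in $d$. We obtain it from the birth of a small sphere in $Z_d$, an event whose effect cannot be compensated by the rest of the zero set. Qualitative results on the absolute continuity of nodal volumes can be found in \cite{AP,PS}.

\paragraph*{Outline of the paper.}
Section~\ref{sec setting} fixes notation and Section~\ref{sec Bergman} recalls the Bergman kernel estimates. Theorems~\ref{thm cumulants} and~\ref{thm law} are proved in Sections~\ref{sec cumulants} and~\ref{sec law}, and the corollaries in Section~\ref{sec corollaries}.

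\section{Random real algebraic submanifolds}\label{sec setting}

\subsection{General setting}

The letters $c$ and $C$ denote positive constants that do not depend on $d$ or on the points under consideration. The degree $d$ is always large enough, and $O(d^{-\infty})$ means $O(d^{-A})$ for every $A$. We set $\ell=(\ln d)^2$.

We work with the rescaled metric $d\cdot g$. Its geodesic distance on $\X$ is denoted by $\dist$, and the measure it induces on $Z_d$ is
\[
\nu_d=d^{\frac{n-r}2}\mu_d .
\]
Since $M$ is the fixed locus of an isometry, it is totally geodesic, and its own distance agrees with $\dist$ for points at distance $O(\ell)$.

Let $x\in M$ and choose orthonormal frames of $T_xM$, $\R\E_x$ and $\R\cL_x$. We trivialize $\E\otimes\cL^d$ by parallel transport along the geodesics issued from $x$. This trivialization respects the metrics and the real structures \cite[Sect.~3.1]{Let}. In it, $s\in H_d$ defines a map from a ball of $\R^n$, with radius of order $\sqrt d$, to $\R^r$:
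\[
s^x(z)=\Big(\frac\pi d\Big)^{\frac n2}s\Big(\exp_x\frac z{\sqrt d}\Big).
\]
In the coordinate $z$, the metric $d\cdot g$ has matrix $G^x(z/\sqrt d)$, where $G^x$ is the matrix of $g_{|M}$ in normal coordinates.

\subsection{Cumulants and the Kac--Rice formula}

Let $[p]=\{1,\dots,p\}$ and let $\mathcal P(A)$ be the set of partitions of $A$. Given numbers $(\rho_A)_{A\subset[p]}$ with $\rho_\emptyset=1$, their \emph{truncation} is
\begin{equation}\label{eq truncation}
\sum_{\cJ\in\mathcal P([p])}(-1)^{|\cJ|-1}(|\cJ|-1)!\prod_{A\in\cJ}\rho_A .
\end{equation}
The joint cumulant of $p$ random variables is the truncation of their mixed moments. Recall that \eqref{eq truncation} vanishes if there is a non-trivial splitting $[p]=A_1\sqcup A_2$ such that $\rho_A=\rho_{A\cap A_1}\rho_{A\cap A_2}$ for all $A$.

Let $K_{p,d}$ be the symmetric signed measure on $M^p$ such that
\begin{equation}\label{eq K}
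\int\phi_1\otimes\dots\otimes\phi_p\dd K_{p,d}=\kappa_p(\nu_d)(\phi_1,\dots,\phi_p)=d^{\frac n2-\beta_p}\kappa_p(\mu_d)(\phi_1,\dots,\phi_p).
\end{equation}
For a positive definite matrix $G$ and an $r\times n$ matrix $L$, set $J_G(L)=\sqrt{\det G\,\det(LG^{-1}L^{\mathrm t})}$. We use the Kac--Rice formula in the following form, see \cite[Chap.~6]{AW} and \cite{AGLS}.

\begin{thm}[Kac--Rice formula]
Consider a smooth Gaussian section whose values at any $p$ distinct points form a non-degenerate vector, and let $\nu$ be the Riemannian measure of its zero set. On the set of $p$-tuples of distinct points, $\bE[\nu^{\otimes p}]$ has a density. Suppose that, in a chart around the $i$-th point, this point reads $y_i$, the section reads $f_i$ and the metric at $y_i$ reads $G_i$. Then the density with respect to the Lebesgue measure is
\begin{equation}\label{eq KR}
\mathrm{p}(0)\ \bE\Big[\prod_iJ_{G_i}(D_{y_i}f_i)\ \Big|\ f_i(y_i)=0\text{ for all }i\Big],
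\end{equation}
where $\mathrm p$ is the probability density of $(f_i(y_i))_i$.
\end{thm}

The hypothesis is checked for $s_d$ after Lemma~\ref{lem clusters}. Let $K^*_{p,d}$ be the measure on $M^p$ whose density is the truncation of the Kac--Rice densities of the subconfigurations. If $r<n$, the diagonals are negligible for $\nu_d^{\otimes p}$, so $K_{p,d}=K^*_{p,d}$. If $r=n$, the usual relation between cumulants and factorial cumulants reads
\begin{equation}\label{eq factorial}
K_{p,d}=\sum_{\cJ\in\mathcal P([p])}(\iota_\cJ)_*K^*_{|\cJ|,d},
\end{equation}
where $\iota_\cJ:M^\cJ\to M^p$ is the diagonal embedding.

\section{Estimates for the Bergman kernel}\label{sec Bergman}

The covariance kernel of $s_d$ is the Bergman kernel $E_d$ of $\E\otimes\cL^d$, see \cite[Sect.~2.3]{Let}.

\subsection{Near-diagonal estimates}

\begin{thm}[Dai--Liu--Ma, Ma--Marinescu]\label{thm near}
There are polynomials $Q_j^x(z,w)$ with $r\times r$ matrix values, of degree at most $3j$ and with the parity of $j$, such that the following holds. For all $k$ and all multi-indices $\alpha,\alpha'$ there is $m$ such that, uniformly in $x\in M$ and $|z|,|w|\leq2\ell$,
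\[
\partial_z^\alpha\partial_w^{\alpha'}\Big(\bE\big[s_d^x(z)s_d^x(w)^{\mathrm t}\big]-e^{-\frac12|z-w|^2}\sum_{j=0}^kd^{-\frac j2}Q_j^x(z,w)\Big)=O\big(d^{-\frac{k+1}2}\ell^m\big).
\]
The coefficients of $Q^x_j$ are universal polynomials in the curvatures $R^{T\X}$, $R^\E$ and their derivatives at $x$. We have $Q_0^x=\Id$ and $Q_1^x=0$, and $Q_2^x$ is linear in $(R^{T\X}_x,R^\E_x)$.
\end{thm}

This is \cite[Thm.~4.18$'$]{DLM} or \cite[Thm.~4.2.1]{MM07}, rescaled and restricted to real points, after a Taylor expansion of the volume density appearing there. The description of the coefficients is \cite[Thm.~1, Rem.~2, Prop.~3 and~4]{MM13}.

Let $G_j^x$ be the homogeneous term of degree $j$ in the Taylor series of $G^x$. Then $G_0^x=\Id$, $G_1^x=0$, and $G_2^x$ is linear in $R_x^{T\X}$. We set $\Theta_j^x=(Q_j^x,G_j^x)$.

The limit kernel $e^{-|z-w|^2/2}\Id$ is that of the \emph{Bargmann--Fock field}
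\[
f_\infty(z)=e^{-\frac12|z|^2}\sum_{\alpha\in\mathbb N^n}\frac{z^\alpha}{\sqrt{\alpha!}}\,\zeta_\alpha,
\]
where the $\zeta_\alpha$ are independent standard Gaussian vectors in $\R^r$.

\begin{lem}\label{lem BF}
Let $B$ be a closed ball and $\Pi$ a continuous linear map from $\cC^m(B,\R^r)$ onto a finite-dimensional space. Then $\Pi f_\infty$ is non-degenerate.
\end{lem}

\begin{proof}
A continuous linear form that vanishes almost surely on $f_\infty$ vanishes on $e^{-|z|^2/2}P(z)$ for every polynomial map $P$. These maps are dense in $\cC^m(B,\R^r)$.
\end{proof}

\subsection{Far off-diagonal estimates}

\begin{thm}[Ma--Marinescu \cite{MM15}]\label{thm far}
The covariant derivatives of order $k\geq0$ of $E_d$ at $(x,y)\in\X^2$, measured with $g$, are bounded by $C_kd^{n+\frac k2}e^{-c\dist(x,y)}$.
\end{thm}

Along $M$, our frame of $\cL$ is a unit section of a real line bundle, so it is parallel. Hence the connection form of $\E\otimes\cL^d$ along $M$ does not depend on $d$, and the same bounds hold for ordinary derivatives in our trivializations. In particular, for $x,y\in M$ and $z,w$ in a fixed bounded set,
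\begin{equation}\label{eq far}
\big|\partial_z^\alpha\partial_w^{\alpha'}\bE[s_d^x(z)s_d^y(w)^{\mathrm t}]\big|\leq Ce^{-c\dist(x,y)}.
\end{equation}

\section{Proof of Theorem~\ref{thm cumulants}}\label{sec cumulants}

\subsection{Kac--Rice densities of Gaussian polynomials}

Fix $p\geq1$. Let $V$ be the space of polynomial maps $\R^n\to\R^r$ of degree at most $2p-1$, with an $O(n)\times O(r)$-invariant inner product. Let $\cI\in\mathcal P([p])$ and let $I(i)$ be the block containing $i$. Consider $y\in(\R^n)^p$, whose points are distinct within each block, a family $G=(G_i)_{i\in[p]}$ of positive definite matrices, and a centered Gaussian vector $(P_I)_{I\in\cI}\in V^\cI$ with positive definite variance $\Lambda$.

For $A\subset[p]$, let $\rho_A(y;\Lambda,G)$ be the expression \eqref{eq KR}, with $i$ ranging over $A$ and $f_i=P_{I(i)}$. Let $U(y;\Lambda,G)$ be the truncation of these numbers. Writing $\rho^V$ for the Kac--Rice densities of a standard Gaussian vector of $V$ in the Euclidean metric, and $y_A=(y_i)_{i\in A}$, we set
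\[
w(y)=\prod_{I\in\cI}\ \sum_{\cJ\in\mathcal P(I)}\ \prod_{A\in\cJ}\rho^V(y_A).
\]

\begin{lem}\label{lem U}\
\begin{enumerate}
\item The functions $\rho_{[p]}$ and $U$ are smooth in $(\Lambda,G)$. For $(\Lambda,G)$ in a compact set, these functions and each of their derivatives in $(\Lambda,G)$ are bounded by $Cw(y)$.
\item If $\Lambda$ is block diagonal for a splitting of $\cI$ into two non-empty groups, then $U=0$.
\item For every $L$, the function $w$ is integrable over the set of $y$ such that $y_{\min I}=0$ for all $I\in\cI$ and $|y_i|\leq L$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\ev_A:P\mapsto(P_{I(i)}(y_i))_{i\in A}$ is onto. If $\mathcal N_\Lambda$ is the Gaussian density on $V^\cI$, then
\[
\rho_A(y;\Lambda,G)=\det(\ev_A\ev_A^*)^{-\frac12}\int_{\ker\ev_A}\prod_{i\in A}J_{G_i}(D_{y_i}P_{I(i)})\ \mathcal N_\Lambda(P)\dd P .
\]
The singular factor in front does not depend on $(\Lambda,G)$. Each derivative of $\mathcal N_\Lambda(P)$ in $\Lambda$ is bounded by $Ce^{-c|P|^2}$. Any $r\times n$ matrix can be written $L=L'L''$, where $L'$ is square and $L''$ has orthonormal rows. Then $J_G(L)=J_{\Id}(L)J_G(L'')$, so each derivative of $J_G(L)$ in $G$ is bounded by $CJ_{\Id}(L)$. After a dilation of $P$, we see that $\rho_A$ and its derivatives are bounded by
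\begin{equation}\label{eq domination}
C\rho_A(y;\Id,\Id)=C\prod_{I\in\cI}\rho^V(y_{A\cap I}).
\end{equation}
This proves 1. In case 2, the two groups of polynomials are independent, so the $\rho_A$ factor.

By the theorems of Crofton and B\'ezout, the volume of a transverse zero set of an element of $V$ inside a given ball is bounded by a constant. By the Kac--Rice formula, $\rho^V$ is therefore locally integrable on each $(\R^n)^A$. Hence $w$ is locally integrable on $(\R^n)^p$. Applying \eqref{eq domination} to the translate $P(\cdot-a)$ of a standard Gaussian polynomial gives $\rho^V(y_A)\leq C\rho^V((y_i+a)_{i\in A})$ for $|a|\leq1$. Averaging over one such translation for each block proves 3.
\end{proof}

Given a splitting of $\cI$ into two groups, we write $\Lambda'$ for the operator obtained from $\Lambda$ by erasing the blocks that link the two groups. It is the average of $\Lambda$ and of an orthogonal conjugate of $\Lambda$. So its spectrum lies in any interval containing that of $\Lambda$.

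\subsection{Interpolation on clusters}

Let $I\subset[p]$ and $y_I\in(\R^n)^I$ with $y_{\min I}=0$. Form a list $v_0,\dots,v_{2p-1}$ by taking each $y_i$ twice and completing with copies of $0$. The Kergin interpolant of $f$ is
\[
\Pi_{y_I}f(z)=\sum_{k=0}^{2p-1}\int_{t_a\geq0,\ t_0+\dots+t_k=1}D^kf\Big(\sum_{a=0}^kt_av_a\Big)(z-v_0,\dots,z-v_{k-1})\dd t_1\cdots\mathrm dt_k .
\]
By \cite{Ker,MiM}, $\Pi_{y_I}$ is a projector onto $V$, and $\Pi_{y_I}f$ has the same $1$-jet as $f$ at each $y_i$. The formula shows that $\Pi_{y_I}f$ is continuous in $y_I$, including at repeated points, and equivariant under $O(n)\times O(r)$. If all $|y_i|\leq L$, it is bounded by $C_L\Norm f_{\cC^{2p-1}(B(0,L))}$.

Given a configuration and a partition $\cI$ into blocks of bounded diameter, we interpolate in one of two ways.
\begin{itemize}
\item[(a)] For $(x_i)\in M^p$ and $i\in I\in\cI$, define $y_i$ by $x_i=\exp_{x_{\min I}}(y_i/\sqrt d)$, and set $P_I=\Pi_{y_I}s_d^{x_{\min I}}$. Here the frames are chosen measurably on $M$.
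\item[(b)] For $(z_i)\in(\R^n)^p$, a field $f$ and $i\in I\in\cI$, set $y_i=z_i-z_{\min I}$ and $P_I=\Pi_{y_I}\big(f(z_{\min I}+\cdot)\big)$.
\end{itemize}

\begin{lem}\label{lem clusters}
There exist $L,\lambda>0$ and a Borel rule assigning to each configuration a partition $\cI$, depending only on the mutual distances, with the following properties.
\begin{enumerate}
\item The blocks have diameter at most $L$.
\item The variance of $(P_I)_{I\in\cI}$ has its spectrum in $[\lambda,\lambda^{-1}]$, in case (a) for large $d$, and in case (b) for $f=f_\infty$.
\item If the configuration has diameter $D>2L$, then $\cI$ splits into two non-empty groups such that the points of index $\min I$ and $\min I'$ are at distance at least $(D-2L)/p$ whenever $I$ and $I'$ lie in different groups.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R\geq1$. By Lemma~\ref{lem BF} and compactness, there is $\lambda_R\in(0,1]$ such that the variance of $\Pi_{y_I}f_\infty$ has its spectrum in $[\lambda_R,\lambda_R^{-1}]$ whenever all $|y_i|\leq R$. By Theorem~\ref{thm near}, for large $d$ the variance of $\Pi_{y_I}s_d^x$ differs from it by at most $\lambda_R/4$. By \eqref{eq far} and its analogue for $f_\infty$, there is $S(R)$ such that the interpolants of two blocks of diameter at most $R$, at distance at least $S(R)$, have covariance of norm at most $\lambda_R/(4p)$.

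Set $R_0=1$ and $R_{k+1}=2R_k+S(R_k)$. Start at step $0$ with the partition into singletons. At step $k$ all blocks have diameter at most $R_k$. If two blocks are at distance less than $S(R_k)$, merge the first such pair and go to step $k+1$. The process stops at some step $k<p$, and the spectrum then lies in $[\lambda_{R_k}/2,2/\lambda_{R_k}]$. This proves 1 and 2.

The points of index $\min I$ form a set of at most $p$ points with diameter at least $D-2L$. The graph joining those at distance less than $(D-2L)/p$ is thus disconnected, which proves 3.
\end{proof}

As $\ev_{[p]}$ is onto, the values of $s_d$ at $p$ distinct points form a non-degenerate vector for large $d$. Interpolation preserves $1$-jets. Hence, in the charts of (a), the density of $K^*_{p,d}$ is $U(y;\Lambda,G)$, where $\Lambda$ is the variance of $(P_I)$ and $G_i$ is the metric at the $i$-th point. The same holds in (b) with $f=s_d^x$, provided $\Lambda$ is positive definite.

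We also record a moment bound. Apply (a) with a single block of diameter at most $6$. Its variance stays in a compact set of positive definite operators, by the first part of the proof above. Lemma~\ref{lem U} then gives, for every $p$ and all large $d$,
\begin{equation}\label{eq moments}
\sup_{x\in M}\bE\big[\nu_d(\{\dist(x,\cdot)\leq3\})^p\big]\leq C_p .
\end{equation}
When $r=n$, one first bounds the factorial moments in this way.

\subsection{Expansion of the cumulant measures}

We write $z=(z_2,\dots,z_p)$, $z_1=0$ and $|z|=\max_i|z_i|$.

\begin{prop}\label{prop master}
There are finite signed measures $\fm_j^x$ on $(T_xM)^{p-1}$ such that, for all $k$ and uniformly in the bounded Borel function $\Phi$ on $M^p$,
\begin{equation}\label{eq master}
d^{-\frac n2}\!\int\Phi\dd K_{p,d}=\sum_{j=0}^kd^{-\frac j2}\!\int_M\int\Phi\Big(\big(\exp_x\tfrac{z_i}{\sqrt d}\big)_{i\in[p]}\Big)\dd\fm_j^x(z)\dV+\Norm\Phi_\infty O\big(d^{-\frac{k+1}2}\big).
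\end{equation}
They have the following properties.
\begin{enumerate}
\item $\int e^{c|z|}\dd|\fm_j^x|\leq C_j$.
\item In orthonormal frames, the moments of $\fm_j^x$ are universal, $O(n)\times O(r)$-equivariant polynomials in $\Theta_1^x,\dots,\Theta_j^x$. They are homogeneous of degree $j$ when $\Theta_a^x$ has weight $a$.
\item The map $z\mapsto-z$ sends $\fm_j^x$ to $(-1)^j\fm_j^x$, and $\fm_1^x=0$.
\item $\fm_0^x=\fm_0$ does not depend on $x$. The image of $\mathrm dv\otimes\fm_0$ under $(v,z)\mapsto(v+z_i)_{i\in[p]}$ is the $p$-th cumulant measure of the zero set of $f_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove the expansion for $K^*_{p,d}$. This is enough if $r<n$. If $r=n$, one then sums the images of the resulting measures under the diagonal embeddings, as in \eqref{eq factorial}.

\emph{Step 1: spread-out configurations.} Suppose that $\dist(x_1,x_i)>\ell$ for some $i$. We use (a) and the splitting given by Lemma~\ref{lem clusters}. By \eqref{eq far}, $\Norm{\Lambda-\Lambda'}\leq Ce^{-c\ell}$. By Lemma~\ref{lem U} and the mean value inequality,
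\[
|U(y;\Lambda,G)|=|U(y;\Lambda,G)-U(y;\Lambda',G)|\leq Ce^{-c\ell}w(y).
\]
For each $\cI$, we integrate in $y$ and then in the points $x_{\min I}$. These configurations carry a total variation of at most $Cd^{np/2}e^{-c\ell}=O(d^{-\infty})$.

\emph{Step 2: the coefficients.} We now use (b), so that $\cI$ and $y$ are functions of $z$. Lemma~\ref{lem U} gives
\begin{equation}\label{eq growth}
\int_{|z|\leq R}w(y)\dd z\leq C(1+R)^{n(p-1)}.
\end{equation}
For $a\geq1$, let $\Theta_a=(Q_a,G_a)$ be arbitrary data of the same type as $\Theta_a^x$. That is, $Q_a(z,w)=Q_a(w,z)^{\mathrm t}$ has degree at most $3a$ and the parity of $a$, and $G_a$ is symmetric and homogeneous of degree $a$. Set $Q_0=\Id$ and $G_0=\Id$. Applying the interpolation (b) in both variables to the kernel $e^{-|z-w|^2/2}Q_a(z,w)$ gives a symmetric operator $\Lambda_a$ on $V^\cI$. The operator $\Lambda_0$ is the variance of the interpolants of $f_\infty$, so its spectrum lies in $[\lambda,\lambda^{-1}]$. Let $u_j(\Theta;z)$ be the coefficient of $t^j$ in the Taylor series at $0$ of
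\[
t\longmapsto U\Big(y;\ \sum_{a\leq j}t^a\Lambda_a,\ \Big(\sum_{a\leq j}t^aG_a(z_i)\Big)_{i\in[p]}\Big).
\]
It is a sum of derivatives of $U$ at $(\Lambda_0,\Id)$, evaluated on the $\Lambda_a$ and $G_a(z_i)$. So it is a weighted homogeneous polynomial of degree $j$ in $\Theta$. We claim that, for $\Theta$ in a bounded set,
\begin{equation}\label{eq decay}
|u_j(\Theta;z)|\leq Ce^{-c|z|}w(y).
\end{equation}
For $|z|\leq4L$ this follows from Lemma~\ref{lem U}. Otherwise, use the splitting of Lemma~\ref{lem clusters}. If each $\Lambda_a$ is replaced by $\Lambda'_a$, the function of $t$ above vanishes identically. The $\Lambda_a$ and $G_a(z_i)$ grow at most polynomially in $|z|$, whereas $\Norm{\Lambda_a-\Lambda'_a}\leq Ce^{-c|z|^2}$. Comparing the two Taylor coefficients with Lemma~\ref{lem U} proves \eqref{eq decay}. Since $\Theta$ ranges over a finite-dimensional space, \eqref{eq decay} also holds for each coefficient of the polynomial $u_j(\cdot\,;z)$.

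Set $\dd\fm_j^x=u_j(\Theta^x;z)\dd z$. The construction is equivariant under $O(n)\times O(r)$, so this measure does not depend on the frames. Properties 1 and 2 follow from \eqref{eq growth} and \eqref{eq decay}. The element $-\Id\in O(n)$ multiplies $\Theta_a$ by $(-1)^a$, and $\Theta_1^x=0$. This gives 3. Finally $u_0$ is the truncated Kac--Rice density of $f_\infty$, which gives 4.

\emph{Step 3: close configurations.} The remaining configurations are $x_i=\exp_x(z_i/\sqrt d)$, with $x\in M$ and $|z|\leq\ell$. Apply (b) to $f=s_d^x$. By Theorem~\ref{thm near}, the variance of the interpolants and the metrics are
\[
\Lambda=\sum_{a\leq k+1}d^{-\frac a2}\Lambda_a+O\big(d^{-\frac{k+2}2}\ell^m\big),\qquad G_i=\sum_{a\leq k+1}d^{-\frac a2}G_a^x(z_i)+O\big(d^{-\frac{k+2}2}\ell^m\big).
\]
In particular $(\Lambda,G)-(\Lambda_0,\Id)\to0$ uniformly. The density of $d^{-n/2}K^*_{p,d}$ with respect to $|\mathrm dV_M|\dd z$ is $U(y;\Lambda,G)$. By Lemma~\ref{lem U} and Taylor's formula, for some $m'$,
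\[
U(y;\Lambda,G)=\sum_{j\leq k+1}d^{-\frac j2}u_j(\Theta^x;z)+O\big(d^{-\frac{k+2}2}\ell^{m'}w(y)\big).
\]
By \eqref{eq growth} and \eqref{eq decay}, both the remainder and the term $j=k+1$ have $L^1$-norm $O(d^{-(k+1)/2})$ on $\{|z|\leq\ell\}$. Each $u_j$ has $L^1$-norm $O(d^{-\infty})$ on $\{|z|>\ell\}$. Together with Step~1, this proves \eqref{eq master}.
\end{proof}

\subsection{Conclusion of the proof}

Apply \eqref{eq master} at order $2k+1$ to $\Phi=\phi_1\otimes\dots\otimes\phi_p$. Taylor's formula along geodesics gives
\[
\prod_i\phi_i\big(\exp_x\tfrac{z_i}{\sqrt d}\big)=\sum_{a\leq2k+1}d^{-\frac a2}\Phi_a(x,z)+O\big(d^{-k-1}|z|^{2k+2}\big)\prod_i\Norm{\phi_i}_{\cC^{2k+2}}.
\]
Here $\Phi_a$ is homogeneous of degree $a$ in $z$ and involves $a$ derivatives of the $\phi_i$ in total. By parity, $\int\Phi_a\dd\fm_b^x=0$ if $a+b$ is odd. In view of \eqref{eq K}, we obtain \eqref{eq main} with
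\[
A_{p,j}=\sum_{a+b=2j}\int_M\int\Phi_a(x,z)\dd\fm_b^x(z)\dV .
\]
The coefficients are smooth by property 2, and $\gamma_p$ is the total mass of $\fm_0$. Since $\fm_1^x=0$, only two terms contribute to $A_{p,1}$.

\emph{The term $(a,b)=(2,0)$.} Cumulant measures are symmetric. So, by property 4, the number
\begin{equation}\label{eq ep}
e_p=\frac1{2n}\int|z_i-z_j|^2\dd\fm_0(z)
\end{equation}
is the same for all $i\neq j$ in $[p]$ (we set $e_1=0$). By $O(n)$-invariance and polarization, $\int z_i\otimes z_i\dd\fm_0=2e_p\Id$ and $\int z_i\otimes z_j\dd\fm_0=e_p\Id$ for distinct $i,j\geq2$. Hence, with $\Delta=\Tr\nabla^2$,
\[
\int\Phi_2\dd\fm_0=e_p\sum_{i\geq2}\Delta\phi_i\prod_{l\neq i}\phi_l+e_p\sum_{2\leq i<j}\langle\nabla\phi_i,\nabla\phi_j\rangle\prod_{l\neq i,j}\phi_l .
\]
An integration by parts gives the gradient term of \eqref{eq A1}.

\emph{The term $(a,b)=(0,2)$.} As $\Theta_1^x=0$, the total mass of $\fm_2^x$ is a universal invariant linear form in $\Theta_2^x$. It is therefore a universal $O(n)\times O(r)$-invariant linear form in the components $R_{i\bar jk\bar l}$ and $R^\E_{i\bar j}$ of the curvatures, taken in the complex coordinates defined by a real orthonormal frame. By Weyl's theorem on orthogonal invariants, it is a combination of complete contractions. Because of the K\"ahler symmetries, there are three of them:
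\[
\sum_{i,j}R_{i\bar ij\bar j}=\frac{S_\X}8,\qquad\sum_{i,j}R_{i\bar ji\bar j}=\frac{S_\X}8-\frac{S_M}2,\qquad\sum_i\Tr R^\E_{i\bar i}=\mathrm{const}\cdot\tau_\E .
\]
We use the sign convention of \cite{MM13}. The second identity follows by writing the real frame as $(\partial_i+\bar\partial_i)_i$, since $M$ is totally geodesic. Thus the mass of $\fm_2^x$ is $a_pS_M+b_pS_\X+c_p\tau_\E$, with universal constants.

To find $c_p$, replace $\E$ by $\E\otimes\cL$. This leaves $g$ unchanged and adds $1$ to $\tau_\E$. It also amounts to replacing $d$ by $d+1$ in \eqref{eq main}, which adds $\beta_pA_{p,0}$ to $A_{p,1}$. Hence $c_p=\beta_p\gamma_p$, and Theorem~\ref{thm cumulants} is proved.\qed

\section{Proof of Theorem~\ref{thm law}}\label{sec law}

Fix a non-zero $\phi\in\cC^\infty(M)$. For $s\in H_d$, let $F(s)$ be the integral of $\phi$ over the real zero set of $s$, for the metric $d\cdot g$. The standard deviation $\sigma_d$ of $F=F(s_d)=\langle\nu_d,\phi\rangle$ is of order $d^{n/4}$, and $W_d=(F-\bE F)/\sigma_d$.

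If $r<n$, we set $t_d=d^A$, where $A>0$ is arbitrary but fixed. If $r=n$, we let $t_d$ be the constant $t_*$ of Lemma~\ref{lem Cramer}, which equals $\pi/2$ for $\phi=\mathbf1$. Let $\hat q_{k,d}(t)=\int e^{itx}q_{k,d}(x)\dd x$. Our goal is the following estimate.

\begin{prop}\label{prop characteristic}
For every $k$ there is $m$ such that, uniformly for $|t|\leq\sigma_dt_d$,
\[
\bE\big[e^{itW_d}\big]=\hat q_{k,d}(t)+O\big(d^{-(k+1)\frac n4}(1+|t|)^me^{-\frac{t^2}2}\big)+O(d^{-\infty}).
\]
\end{prop}

\subsection{Decomposition into independent sections}

Let $x_1,\dots,x_N$ be a maximal $1$-separated subset of $(M,\dist)$, and set $d_{ij}=\dist(x_i,x_j)$. Then $N$ is of order $d^{n/2}$, and a ball of radius $R$ contains at most $C(1+R)^n$ of these points. Let $(\chi_i)$ be a partition of unity on $M$, with $\chi_i$ supported in $\{\dist(x_i,\cdot)\leq2\}$ and with uniformly bounded derivatives of each order for the metric $d\cdot g$. Then $F=\sum_iF_i$, where $F_i$ is the statistic associated with $\chi_i\phi$. By \eqref{eq moments}, each moment of $F_i(s_d)$ is bounded uniformly in $i$ and $d$. Let $B$ be the closed ball of radius $3$ in $\R^n$, and set $\Norm s_i=\Norm{s^{x_i}}_{\cC^{n+2}(B)}$.

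\begin{lem}\label{lem decomposition}
We can write $s_d=\xi_1+\dots+\xi_N$, where the $\xi_j$ are independent centered Gaussian vectors of $H_d$ such that $\bE\Norm{\xi_j}_i^2\leq Ce^{-cd_{ij}}$. Moreover, $\xi_j=\theta_jh_j+\xi_j^\perp$, where $\theta_j$ is a standard Gaussian variable independent of $\xi_j^\perp$, and $h_j\in H_d$ is deterministic. We have $\Norm{h_j}_i\leq Ce^{-cd_{ij}}$, and the last coordinate of $h_j^{x_j}(0)$ is at least $c$.
\end{lem}

\begin{proof}
Partition $\X$ into Borel sets $X_j$ such that $x_j$ is a closest net point to each point of $X_j$. Define non-negative symmetric operators $T_j$ on $H_d$ by $\langle T_js,s\rangle=\int_{X_j}|s|^2\dd V_\X$. Their sum is the identity, so we can take the $\xi_j$ independent with variances $T_j$.

Let $z\in B$, and let $v\in H_d$ represent a coordinate of the linear map $s\mapsto\partial^\alpha s^{x_i}(z)$. The section $v$ is the corresponding derivative of $(\pi/d)^{n/2}E_d$. By Theorem~\ref{thm far}, $|v(y)|\leq Cd^{n/2}e^{-c\dist(x_i,y)}$. For $y\in X_j$ we have $d_{ij}\leq2\dist(x_i,y)$, and $d^n\int_\X e^{-c\dist(x_i,\cdot)}\dd V_\X\leq C$. Hence $\bE\langle\xi_j,v\rangle^2=\langle T_jv,v\rangle\leq Ce^{-cd_{ij}}$. Sobolev's inequality on $B$ gives the first claim.

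Now let $v$ represent the last coordinate of $s^{x_j}(0)$. By Theorems~\ref{thm near} and~\ref{thm far}, $|v(x_j)|\geq cd^{n/2}$ and $|v|$ is $Cd^{n/2}$-Lipschitz for $\dist$. As $X_j$ contains the open ball of radius $\frac12$ about $x_j$, the number $b=\langle T_jv,v\rangle^{1/2}$ is at least $c$. Set $\theta_j=\langle\xi_j,v\rangle/b$ and $h_j=\bE[\theta_j\xi_j]=T_jv/b$. Then $\xi_j-\theta_jh_j$ is independent of $\theta_j$, we have $\langle h_j,v\rangle=b$, and $\Norm{h_j}_i^2\leq\bE\Norm{\xi_j}_i^2$.
\end{proof}

\subsection{Stability of the zero set}

Write $\Norm\cdot$ for the norm of $\cC^{n+2}(B,\R^r)$. Let $K\subset B$ be compact and $\delta\in(0,1]$. We say that $f$ is \emph{$\delta$-regular on $K$} if $\Norm f\leq\delta^{-1}$ and $|f(z)|+|(D_zf)^{\mathrm t}v|\geq\delta$ for all $(z,v)\in K\times\bS^{r-1}$.

\begin{lem}\label{lem stability}\
\begin{enumerate}
\item Let $f$ be a Gaussian field, not necessarily centered. Suppose that $\bE\Norm f^2\leq C_0$ and that its $1$-jet has variance at least $C_0^{-1}\Id$ at each point of $K$. Then $f$ is $\delta$-regular on $K$ with probability at least $1-C\delta^{1/(n+r)}$, where $C$ depends only on $(C_0,n,r)$.
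\item There is $m_0\geq1$, depending only on $n$, with the following property. Let $\psi$ be smooth and supported in $\{|z|\leq2\}$, and let $f_u=f+uh$ with $\Norm h\leq\delta^{-1}$. Suppose that, for all $u$ in an interval, $f_u$ is $\delta$-regular on $f_u^{-1}(0)\cap\operatorname{supp}\psi$. Then $u\mapsto\int_{f_u^{-1}(0)}\psi$ is smooth on this interval, and its derivatives of orders $1$ to $n$ are bounded by $C\delta^{-m_0}\Norm\psi_{\cC^n}\Norm h$. The integral is taken for any of the metrics $G^x(\cdot/\sqrt d)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Set $R=\delta^{-1/(2n+2r)}$. Then $\bP(\Norm f>R)\leq C_0\delta^{1/(n+r)}$. Choose a $\delta$-net of $K\times\bS^{r-1}$ with at most $C\delta^{-(n+r-1)}$ points. If $\Norm f\leq R$ and $f$ is not $\delta$-regular, then at some point of the net the vector $(f(z),(D_zf)^{\mathrm t}v)\in\R^{r+n}$ has norm at most $CR\delta$. This vector has a bounded density. So this event has probability at most $CR^{n+r}\delta=C\delta^{1/2}$.

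2. The zero sets $Y_u=f_u^{-1}(0)$ move with the velocity $v_u=-(Df_u)^{\mathrm t}(Df_u(Df_u)^{\mathrm t})^{-1}h$, which is defined near $Y_u\cap\operatorname{supp}\psi$. For $a_u$ supported in $\operatorname{supp}\psi$, the first variation formula reads
\[
\frac{\mathrm d}{\mathrm du}\int_{Y_u}a_u=\int_{Y_u}\big(\partial_ua_u+Da_u\cdot v_u+a_u\operatorname{div}_{Y_u}v_u\big).
\]
We iterate it at most $n$ times, starting from $a_u=\psi$. The integrands involve derivatives of $f_u$ and $h$ of order at most $n+1$. Their denominators are bounded below by powers of $\delta$, and each term contains $h$ or one of its derivatives as a factor. So they are bounded by $C\delta^{-m}\Norm\psi_{\cC^n}\Norm h$ for some $m$. Finally, in a ball of radius $c\delta^2$ centered on $Y_u\cap\operatorname{supp}\psi$, the set $Y_u$ is contained in a $1$-Lipschitz graph over its tangent space. Hence $Y_u\cap\operatorname{supp}\psi$ has volume at most $C\delta^{-2n}$.
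\end{proof}

For each $i$, let $(\xi_j^{(i)})_j$ be a new independent copy of $(\xi_j)_j$. We set
\[
s^{(i)}=\sum_{j:\,d_{ij}\leq\ell}\xi_j+\sum_{j:\,d_{ij}>\ell}\xi_j^{(i)},\qquad F_i^\circ=F_i(s^{(i)}),\qquad F^\circ=\sum_iF_i^\circ .
\]

\begin{lem}\label{lem finite range}
For every $q\geq1$ we have $\Norm{F-F^\circ}_{L^q}=O(d^{-\infty})$.
\end{lem}

\begin{proof}
The section $s^{(i)}$ is distributed as $s_d$, and $\bE\Norm{s^{(i)}-s_d}_i^2=O(d^{-\infty})$ by Lemma~\ref{lem decomposition}. Let $\delta=d^{-a}$, with $a>0$ arbitrary. Outside an event of probability $O(\delta^{1/(n+r)})$, the map $s_d^{x_i}$ is $2\delta$-regular on $B$ and $\Norm{s^{(i)}-s_d}_i\leq\delta^{m_0+1}$. The segment joining the two maps is then $\delta$-regular, so $|F_i(s_d)-F_i^\circ|\leq C\delta$. On the exceptional event we use \eqref{eq moments} and the Cauchy--Schwarz inequality. It remains to sum over $i$.
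\end{proof}

\subsection{A conditional Cram\'er condition}

If $Y$ is a function of our independent variables, we write $\Delta_jY$ for its increment when $\xi_j$ is replaced by an independent copy. We call $j$ \emph{active} if $|\phi(x_j)|\geq\frac12\Norm\phi_\infty$. There are at least $cN$ active indices.

\begin{lem}\label{lem Cramer}
There exist $c,t_*>0$ such that, for all large $d$ and every active $j$,
\[
\bE\cos(t\Delta_jF)\leq1-c\min(1,t^2).
\]
This holds for all $t\in\R$ if $r<n$, and for $|t|\leq t_*$ if $r=n$. If $r=n$ and $\phi=\mathbf1$, one can take $t_*=\pi/2$.
\end{lem}

\begin{proof}
Set $\Psi(u)=F(s_d+uh_j)$, $f=s_d^{x_j}$ and $h=h_j^{x_j}$. Write $z=(z',z'')\in\R^{r-1}\times\R^{n-r+1}$ and consider the model map $P_0(z)=(z',|z''|^2)$. We choose constants $R,\varepsilon,\delta,\eta$ in this order. None of them depends on $d$ or $j$.

\emph{Step 1: an event of positive probability.} By Lemma~\ref{lem BF} and Theorem~\ref{thm near}, the $2$-jet of $f$ at $0$ is uniformly non-degenerate. Condition it to take any given value at distance at most $1$ from $P_0$. By Gaussian regression, the conditional expectations of $\Norm{s_d}_i^2$ are uniformly bounded. So there is $R$ such that $\Norm f\leq R$ with conditional probability at least $\frac34$. Choose $\varepsilon\in(0,1)$ with $R\varepsilon$ small, as required in Step~3.

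Let $K_i\subset B$ be the set of points that, in the chart at $x_i$, lie at distance at least $\varepsilon/2$ from $x_j$. At these points, the conditional variance of the $1$-jet is uniformly positive definite. This follows from \eqref{eq far} beyond some fixed distance from $x_j$. Within that distance, it follows from Lemma~\ref{lem BF}, Theorem~\ref{thm near} and compactness.

Set $\delta_i=\delta e^{-ad_{ij}}$, where $a>0$ is such that $am_0$ is smaller than the decay rate of $\Norm{h_j}_i$. We have $\sum_i\delta_i^{1/(n+r)}\leq C\delta^{1/(n+r)}$. By Lemma~\ref{lem stability}, if $\delta$ is small, then with conditional probability at least $\frac34$ every $s_d^{x_i}$ is $2\delta_i$-regular on $K_i$.

Let $\Omega$ be the event that both properties hold and that the $2$-jet of $f$ at $0$ is within $\eta^2$ of $P_0$. Then $\bP(\Omega)\geq c(\eta)>0$. In Steps 2 to 4 we work on $\Omega$, with $|u|\leq\eta$ and $\eta$ small.

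\emph{Step 2: away from $x_j$.} In the chart at $x_j$, let $\chi$ be a cutoff equal to $1$ on $\{|z|\leq\varepsilon/2\}$ and supported in $\{|z|\leq\varepsilon\}$. Write $\Psi=\Psi_{\mathrm{in}}+\Psi_{\mathrm{out}}$, where the two terms correspond to the test-functions $\chi\phi$ and $(1-\chi)\phi$. For small $\eta$, every $(s_d+uh_j)^{x_i}$ is $\delta_i$-regular on $K_i$. Applying Lemma~\ref{lem stability} to each $\chi_i(1-\chi)\phi$, we get
\begin{equation}\label{eq out}
|\Psi_{\mathrm{out}}^{(l)}(u)|\leq C\sum_i\delta_i^{-m_0}\Norm{h_j}_i\leq C\qquad(1\leq l\leq n),
\end{equation}
where $C$ does not depend on $\eta$.

\emph{Step 3: near $x_j$.} At a zero of $f+uh$ with $|z|\leq\varepsilon$, Taylor's formula gives
\[
|z'|+|z''|^2\leq C\eta+CR|z|^3\leq C\eta+CR\varepsilon\big(|z'|+|z''|^2\big).
\]
We take $CR\varepsilon\leq\frac12$, so that $|z'|+|z''|^2\leq2C\eta$. Set $z=(\eta y',\sqrt\eta\,y'')$ and $u=\eta v$. All these zeros lie in a fixed ball in the variable $y$. On any such ball we have, in the $\cC^1$ sense,
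\[
\eta^{-1}(f+uh)(z)=(y',|y''|^2)+v\,h(0)+O(\sqrt\eta).
\]
Let $b\in[c,C]$ be the last coordinate of $h(0)$, and set $I_+=[\frac\eta2,\eta]$ and $I_-=[-\eta,-\frac\eta2]$. For $u\in I_+$ there is no zero in $\{|z|\leq\varepsilon\}$. For $u\in I_-$, the limit map vanishes transversally along a round sphere of dimension $n-r$ and radius $\sqrt{|v|b}$. The rescaled zero set is a $\cC^1$-small perturbation of this sphere. Hence
\begin{equation}\label{eq in}
\Psi_{\mathrm{in}}=0\ \text{ on }I_+,\qquad\Psi_{\mathrm{in}}(u)=\phi(x_j)\Vol(\bS^{n-r})(b|u|)^{\frac{n-r}2}(1+o(1))\ \text{ on }I_-,
\end{equation}
where $o(1)\to0$ uniformly as $\eta\to0$. For $u\in I_-$, the singular values of $D(f+uh)$ on this zero set are at least $c\sqrt\eta$. By Lemma~\ref{lem stability} and \eqref{eq out}, $\Psi$ is $C(\eta)$-Lipschitz on $I_+$ and on $I_-$.

\emph{Step 4: oscillation.} We claim that, for a fixed small $\eta$, all $t$ in the stated range and all $\alpha\in\R$,
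\begin{equation}\label{eq oscillation}
\int_{I_-\cup I_+}\big(1-\cos(t\Psi(u)-\alpha)\big)\dd u\geq c\min(1,t^2).
\end{equation}

Suppose first that $r<n$. By \eqref{eq out}, $\Psi_{\mathrm{out}}(\eta v)$ is a polynomial in $v$ of degree less than $n$, up to $O(\eta^n)$. The oscillation of such a polynomial on $[-1,1]$ is at most $C$ times its oscillation on $[\frac12,1]$. Since $\Psi=\Psi_{\mathrm{out}}$ on $I_+$, we get $\osc_{I_-}\Psi_{\mathrm{out}}\leq C\osc_{I_+}\Psi+C\eta^n$. With \eqref{eq in}, this gives
\[
c\,\eta^{\frac{n-r}2}\leq\osc_{I_-}\Psi_{\mathrm{in}}\leq\osc_{I_-}\Psi+C\osc_{I_+}\Psi+C\eta^n .
\]
Fix $\eta$ so small that the last term is less than half of the left-hand side. Then $\Psi(I_-)$ or $\Psi(I_+)$ contains an interval $J$ of some fixed length $c(\eta)>0$. By the area formula, the integral in \eqref{eq oscillation} is at least
\[
\frac1{C(\eta)}\int_J\big(1-\cos(ty-\alpha)\big)\dd y\geq c\min(1,t^2).
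\]

Suppose now that $r=n$, and let $u\in I_-$. By \eqref{eq out} and \eqref{eq in}, $\Psi(u)-\Psi(-u)=2\phi(x_j)+o(1)$. For small $\eta$, this lies between two positive constants in absolute value. The inequality
\[
(1-\cos\alpha_1)+(1-\cos\alpha_2)\geq\tfrac12\big(1-\cos(\alpha_1-\alpha_2)\big)
\]
then gives \eqref{eq oscillation} for $|t|\leq t_*$, with $t_*$ small. If $\phi=\mathbf1$, there is no zero in the region $\{0<\chi<1\}$ for $|u|\leq\eta$. So $\Psi_{\mathrm{out}}$ is continuous and integer-valued, hence constant. Thus $\Psi(u)-\Psi(-u)=2$ exactly, and $t_*=\pi/2$ is admissible.

\emph{Step 5: conclusion.} Let $\theta'$ be an independent copy of $\theta_j$. By Jensen's inequality,
\begin{align*}
\bE\cos(t\Delta_jF)&=\bE\big|\bE[e^{itF}\mid(\xi_l)_{l\neq j}]\big|^2\\
&\leq\bE\big|\bE[e^{itF}\mid(\xi_l)_{l\neq j},\xi_j^\perp]\big|^2=\bE\cos\big(t\Psi(\theta'-\theta_j)-t\Psi(0)\big).
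\end{align*}
For a large constant $C$, the event $\Omega\cap\{|\theta_j|\leq C\}$ has probability bounded below. On it, the conditional density of $\theta'-\theta_j$ given $(\xi_l)_l$ is bounded below on $[-\eta,\eta]$. We conclude by \eqref{eq oscillation} with $\alpha=t\Psi(0)$.
\end{proof}

\subsection{The characteristic function}

A \emph{dependency graph} for a family of random variables is a graph on the index set such that any two disjoint subfamilies joined by no edge are independent. We use the following bound \cite[Chap.~9]{FMN}.

\begin{thm}[F\'eray--M\'eliot--Nikeghbali]\label{thm FMN}
Let $Y_1,\dots,Y_N$ be bounded by $R$ in absolute value, with a dependency graph of maximal degree $D$. Then $|\kappa_p(\sum_iY_i)|\leq2^{p-1}p^{p-2}N(D+1)^{p-1}R^p$ for all $p\geq1$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop characteristic}]
Set $a=n/32$, so that $\sigma_d$ is of order $d^{8a}$.

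\emph{Low frequencies: $|t|\leq d^a$.} Let $Y_i=F_i^\circ\mathbf1_{\{|F_i^\circ|\leq d^a\}}$ and $W^*=(\sum_iY_i-\bE F)/\sigma_d$. By \eqref{eq moments} and Lemma~\ref{lem finite range}, $W^*-W_d=O(d^{-\infty})$ in every $L^q$. So the characteristic functions of $W^*$ and $W_d$ differ by $O(d^{-\infty})$ in our range, and so do their cumulants of any fixed order.

Joining $i$ and $j$ when $d_{ij}\leq2\ell$ defines a dependency graph for $(Y_i)$, of degree $O(\ell^n)$. By Theorem~\ref{thm FMN}, for large $d$ and all $p\geq2$,
\[
\frac{|\kappa_p(W^*)t^p|}{p!}\leq N\big(C\ell^nd^{-6a}\big)^p\leq Nd^{-5ap}.
\]
The cumulant series thus converges, and by analytic continuation its exponential is the characteristic function of $W^*$. Cutting the series at a large fixed index $p_0\geq k+2$, we get
\[
\bE[e^{itW_d}]=\exp\Big(-\frac{t^2}2+\sum_{p=3}^{p_0}\kappa_p(W_d)\frac{(it)^p}{p!}+O\big(d^{-(k+1)\frac n4}\big)\Big)+O(d^{-\infty}).
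\]
By Theorem~\ref{thm cumulants}, $\kappa_p(W_d)=O(d^{-(p-2)n/4})$. In particular each term of the sum is bounded. Consider the function
\[
v\longmapsto\exp\Big(\sum_{p=3}^{p_0}v^{p-2}\kappa_p(W_d)\frac{(it)^p}{p!}\Big),\qquad v\in[0,1].
\]
Its Taylor polynomial of degree $k$ at $0$ takes the value $e^{t^2/2}\hat q_{k,d}(t)$ at $v=1$. Its derivative of order $k+1$ is $O(d^{-(k+1)n/4}(1+|t|)^m)$. This proves the proposition for $|t|\leq d^a$.

\emph{High frequencies: $d^a\leq|t|\leq\sigma_dt_d$.} Here $\hat q_{k,d}(t)=O(d^{-\infty})$. Set $t'=t/\sigma_d$. By Lemma~\ref{lem finite range}, it is enough to show that $\bE[e^{it'F^\circ}]=O(d^{-\infty})$.

Let $J$ be a maximal $5\ell$-separated set of active indices, so that $|J|\geq cN\ell^{-n}$. For $j\in J$, let $F^\circ_{(j)}$ be the sum of the $F_i^\circ$ with $d_{ij}\leq\ell$. These sums depend on disjoint sets of independent variables, and $F^\circ-\sum_{j\in J}F^\circ_{(j)}$ does not depend on $(\xi_j)_{j\in J}$. Let $\mathcal G$ be generated by all the variables other than $(\xi_j)_{j\in J}$. By independence and the Cauchy--Schwarz inequality,
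\[
\big|\bE[e^{it'F^\circ}]\big|\leq\prod_{j\in J}\bE\big|\bE[e^{it'F^\circ_{(j)}}\mid\mathcal G]\big|\leq\prod_{j\in J}\big(\bE\cos(t'\Delta_jF^\circ)\big)^{\frac12}.
\]
By Lemmas~\ref{lem finite range} and~\ref{lem Cramer},
\[
\bE\cos(t'\Delta_jF^\circ)\leq1-c\min(1,t'^2)+O(d^{-\infty})\leq1-c\,d^{2a}N^{-1}.
\]
The product is thus at most $\exp(-cd^{2a}\ell^{-n})=O(d^{-\infty})$.
\end{proof}

\subsection{Conclusion of the proof}

The function $q_{k+1,d}$ is uniformly bounded and has integral $1$. Esseen's smoothing inequality \cite[Sect.~XVI.3]{Fel} gives
\[
\sup_x\Big|\bP(W_d\leq x)-\int_{-\infty}^xq_{k+1,d}\Big|\leq\frac1\pi\int_{|t|\leq\sigma_dt_d}\frac{|\bE[e^{itW_d}]-\hat q_{k+1,d}(t)|}{|t|}\dd t+\frac C{\sigma_dt_d}.
\]
The integrand is bounded, because both transforms are uniformly Lipschitz and equal $1$ at $0$. We use this bound for $|t|\leq d^{-(k+2)n/4}$, and Proposition~\ref{prop characteristic} at order $k+1$ elsewhere. The integral is then $O(d^{-(k+2)n/4}\ln d)$. Since $\Norm{q_{k+1,d}-q_{k,d}}_{L^1}=O(d^{-(k+1)n/4})$, we obtain
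\begin{equation}\label{eq Kolmogorov}
\sup_x\Big|\bP(W_d\leq x)-\int_{-\infty}^xq_{k,d}\Big|=O\big(d^{-(k+1)\frac n4}\big)+O\Big(\frac1{\sigma_dt_d}\Big).
\end{equation}
If $r<n$, we take $A$ large and the first assertion of Theorem~\ref{thm law} follows.

Let now $r=n$ and $\phi=\mathbf1$, so that $F=\#Z_d$. Let $l\equiv w_d\bmod2$ and $x=(l-\bE F)/\sigma_d$. As $F-l$ is almost surely even,
\[
\bP(F=l)=\frac1\pi\int_{-\pi/2}^{\pi/2}\bE[e^{it(F-l)}]\dd t=\frac1{\pi\sigma_d}\int_{|t|\leq\pi\sigma_d/2}e^{-itx}\,\bE[e^{itW_d}]\dd t .
\]
By Proposition~\ref{prop characteristic} and Fourier inversion, the last integral equals $2\pi q_{k,d}(x)+O(d^{-(k+1)n/4})$, uniformly in $x$. This proves the second assertion.\qed

\section{Proofs of the corollaries}\label{sec corollaries}

\subsection{Proof of Corollary~\ref{cor variance}}

Since $K_{2,d}$ is symmetric, it gives the same integral to $\phi_1\otimes\phi_2$ and to
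\[
\Phi(x,y)=\phi_1(x)\phi_2(x)-\tfrac12\big(\phi_1(x)-\phi_1(y)\big)\big(\phi_2(x)-\phi_2(y)\big).
\]
Apply \eqref{eq master} to $\Phi$ with $k=1$. As $\fm_1^x=0$, only $\fm_0$ contributes, and the error is $\Norm{\phi_1}_\infty\Norm{\phi_2}_\infty O(d^{-1})$. The first term of $\Phi$ gives $\gamma_2\int_M\phi_1\phi_2\dV$. Subdividing a geodesic, we have
\[
\big|\phi_i(x)-\phi_i\big(\exp_x(z/\sqrt d)\big)\big|\leq(1+|z|)\,\varpi_{\phi_i}(d^{-\frac12}).
\]
Since $(1+|z|)^2$ is integrable for $|\fm_0|$, the estimate follows.

If $2r\neq n$ then $\beta_2\gamma_2\neq0$. By \eqref{eq A1}, the coefficients $A_{2,1}(\mathbf1,\mathbf1)$ attached to $\E$ and to $\E\otimes\cL$ differ by $\beta_2\gamma_2\Vol(M)$. So at least one of them is non-zero.\qed

\subsection{Proof of Corollary~\ref{cor BE}}

The upper bound is \eqref{eq Kolmogorov} with $k=0$, because $q_{0,d}$ is the standard Gaussian density and $\sigma_dt_d\geq cd^{n/4}$. If $r=n$ and $\phi=\mathbf1$, Theorem~\ref{thm law} shows that $W_d$ has an atom of mass at least $cd^{-n/4}$. Its Kolmogorov distance to any continuous distribution is at least half of this mass.\qed

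\end{document}
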